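\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\title[Non-spherical stability in Einstein--Yang--Mills theory]{Non-spherical linear stability of Einstein--Yang--Mills solitons and black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\di}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\bg}{\bar g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
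\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sh}{\mathsf{b}}

\begin{document}

\begin{abstract}
The Bartnik--McKinnon solitons and the coloured black holes are static, spherically symmetric, unstable solutions of the $SU(2)$ Einstein--Yang--Mills equations. We prove that all their unstable modes are spherically symmetric. For any number of nodes and any horizon radius, linear perturbations with $\ell\geq1$, of either parity, have non-negative conserved energy and admit no growing modes. Furthermore, for every negative cosmological constant, we prove the same for the solutions whose gauge function satisfies $0<w<1$ and $1-w^2\leq 2r^2$. The proofs use no numerical input.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A static, spherically symmetric, purely magnetic solution of the $SU(2)$ Einstein--Yang--Mills equations has metric and gauge potential
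\begin{equation*}
g=-N^2\di t^2+\bg,\qquad \bg=\mu^{-1}\di r^2+r^2g_{S^2},\qquad A=(w-1)\,\omega\times\di\omega ,
\end{equation*}
where $\omega\in S^2$ and $\mathfrak{su}(2)$ is identified with $(\mathbb R^3,\times)$. We choose units in which the Lagrangian is $R-2\Lambda-F_{\alpha\beta}\cdot F^{\alpha\beta}$, and we write
\begin{equation*}
\mu=1-\frac{2m}{r}-\frac{\Lambda r^2}{3},\qquad N=\sigma\sqrt\mu,\qquad \Delta=1-w^2 .
\end{equation*}
The functions $m,\sigma,w$ of $r$ then satisfy
\begin{equation}\label{ode}
m'=\mu w'^2+\frac{\Delta^2}{2r^2},\qquad \sigma'=\frac{2\sigma w'^2}{r},\qquad (\sigma\mu w')'=-\frac{\sigma w\Delta}{r^2}.
\end{equation}

For $\Lambda=0$, globally regular solutions were found numerically by Bartnik and McKinnon \cite{BK}, and black hole solutions by Volkov--Gal'tsov \cite{VG89}, K\"unzle--Masood-ul-Alam \cite{KM} and Bizo\'n \cite{Bi}. Their existence, with any positive number of nodes of $w$ and any horizon radius, was proved by Smoller, Wasserman, Yau and McLeod \cite{SWYM,SW,SWY} and by Breitenlohner--Forg\'acs--Maison \cite{BFM}. For $\Lambda<0$ there are also solutions without nodes, due to Winstanley \cite{Wi} and Bjoraker--Hosotani \cite{BH}. See \cite{VG} for a survey.

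Spherically symmetric perturbations have been studied extensively. Straumann and Zhou \cite{SZ} found that the asymptotically flat solutions are unstable. The number of unstable spherical modes of odd parity equals the number of nodes \cite{VBLS}, and numerical work gives the same count for even parity. The solutions with one node occur as critical solutions in spherical collapse \cite{CCB,CHM}. Some of the nodeless solutions with $\Lambda<0$ are stable in spherical symmetry \cite{Wi,BH}.

Less is known without symmetry, where the gravitational waves couple to the Yang--Mills field. Sarbach, Heusler and Brodbeck classified the stationary perturbations of odd parity \cite{SHB1} and derived symmetric pulsation equations \cite{SHB2}. Sarbach and Winstanley \cite{SaW} reduced stability for odd parity to a matrix Riccati equation. They proved it for the spherically stable solutions with $\Lambda<0$, and they report that for $\Lambda=0$ the instabilities of odd parity are all spherical. For even parity the pulsation equations form a constrained system of eight equations with indefinite kinetic term, and Winstanley and Sarbach \cite{WS} proved stability when $-\Lambda$ is sufficiently large. To our knowledge, the even-parity problem has remained open for every Bartnik--McKinnon soliton and every asymptotically flat coloured black hole.

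In this paper we solve it for all of them. The proof also applies, for every $\Lambda<0$, to a class of nodeless solutions. Like Moncrief \cite{Mo} and Hollands--Wald \cite{HW}, we work with the second variation of the Hamiltonian. Odd parity requires little extra work and is included.

\subsection{Backgrounds and linearized equations}

\begin{definition}[Backgrounds]\label{def-bg}
A \emph{background} is a solution of \eqref{ode} on $r>r_0$ with $\mu,\sigma>0$ and $w$ non-constant, which has the following properties.
\begin{itemize}
\item Either $r_0=0$ and $\mu,\sigma,w$ are smooth functions of $r^2$, with $\mu(0)=w(0)=1$ (a \emph{soliton}), or $r_0>0$ and they are smooth up to $r_0$, with $\mu(r_0)=0<\mu'(r_0)$ (a \emph{black hole}).
\item As $r\to\infty$, $m$ has a finite limit, $\sigma\to1$ and $w'=O(r^{-2})$.
\item Either $\Lambda=0$ and $w^2\to1$ at infinity, or
\begin{equation}\label{ads}
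\Lambda<0,\qquad 0<w<1\quad\text{and}\quad 1-w^2\leq 2r^2\quad\text{for }r>r_0 .
\end{equation}
\end{itemize}
\end{definition}

All Bartnik--McKinnon solitons and coloured black holes are backgrounds \cite{BFM}. The last inequality in \eqref{ads} is automatic if $r_0\geq1/\sqrt2$; see also Remark \ref{rk-ads}. We call $r=r_0$ and $r=\infty$ the inner and outer \emph{ends}. We denote by $x$ the distance from the inner end, and by $\kappa_+$ the surface gravity of a black hole.

Let $(\delta g,\delta A)$ solve the linearized equations. On a slice $\Sigma=\{t=\text{const}\}$ it induces the perturbation $q=(\delta\bg,\delta A|_\Sigma)$ of the metric and connection, and the perturbation $\varpi=(\delta K,\delta E)$ of the second fundamental form and electric field. With $|F|^2=F_{ij}\cdot F^{ij}$ and $D$ the gauge covariant derivative, the constraints are
\begin{gather}
\delta\bigl(R_{\bg}-|F|^2\bigr)=0,\label{ham}\\
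\bar\nabla^j(\delta K_{ij}-\tr\delta K\,\bg_{ij})=2F_{ij}\cdot\delta E^j,\qquad D^j\delta E_j=0.\label{mom}
\end{gather}
A solution is \emph{pure gauge} if it equals $(\cL_Xg,\,i_XF+D\chi)$ with $X$ and $\chi$ smooth in $r>r_0$, and likewise for $q$. Rotations act on $S^2$ and on $\mathfrak{su}(2)$ simultaneously, and preserve the background. A perturbation has \emph{degree} $\ell$ if it has total angular momentum $\ell$ under this action.

\begin{definition}[Admissible perturbations]\label{def-adm}
A pair $q$ of degree $\ell$ is \emph{admissible} if it is smooth, including at the centre of a soliton, satisfies \eqref{ham}, and its components in the static orthonormal frame satisfy the following for some $\epsilon>0$ and all $j\leq3$.
\begin{enumerate}
\item[(a)] If $\Lambda=0$, then $\p_x^jq=O(r^{-1/2-\epsilon-j})$ at infinity.
\item[(b)] If $\Lambda<0$, then $\p_x^j\delta\bg=O(r^{-3})$ and $\p_x^j\delta A=O(r^{-2})$ at infinity.
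\item[(c)] At a horizon, $q=O(1)$ and $(N\p_x)^jq=O(N^\epsilon)$ for $j\geq1$, and the linearized mean curvature $\delta H$ of the coordinate spheres tends to zero.
\end{enumerate}
A solution is \emph{admissible} if the same holds, locally uniformly in $t$, for all frame components of $(\delta g,\delta A)$, with $\p_t$ allowed in place of any $\p_x$ in (a), (b) and of any $N\p_x$ in (c), and if these components are $O(N^\epsilon)$ at a horizon.
\end{definition}

The condition on $\delta H$ says that the inner boundary remains minimal, as in \cite{HW}. Condition (b) is the usual reflecting boundary condition.

\subsection{Statement of main results}

The potential energy $\cU(q)$ is the coefficient of $\varepsilon^2$ in the expansion, under the integral sign, of
\begin{equation}\label{H}
\frac1{16\pi}\int_\Sigma N\bigl(2\Lambda-R_{\bg}+|F|^2\bigr)\,\di\mu_{\bg}-\frac{\kappa_+}{8\pi}\operatorname{Area}(\p\Sigma)
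\end{equation}
along $(\bg,A)+\varepsilon q$, with $N$ fixed. The last term is absent for a soliton. The kinetic energy is
\begin{equation*}
\cK(\varpi)=\|\varpi\|^2-\frac1{16\pi}\int_\Sigma N(\tr\delta K)^2\di\mu_{\bg},
\end{equation*}
where $\|\varpi\|^2=\frac1{16\pi}\int_\Sigma N(|\delta K|^2+2|\delta E|^2)\di\mu_{\bg}$. The sum $\cE=\cK+\cU$ is, up to normalization, the canonical energy.

\begin{theorem}[Positivity of the Potential Energy]\label{thm-pos}
On any background, let $q$ be admissible of degree $\ell\geq1$. Then $\cU(q)\geq0$, and $\cU(q)=0$ only if $q$ is pure gauge.
\end{theorem}

We write $\hat\varpi$ for $\varpi$ transformed to the maximal gauge $\tr\delta K=0$, see Lemma \ref{lem-kin}.

\begin{theorem}[Uniform Boundedness]\label{thm-bound}
On any background, an admissible solution of degree $\ell\geq1$ satisfies
\begin{equation*}
\|\hat\varpi(t)\|^2+\cU(q(t))=\cE(0)
\end{equation*}
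for all $t$. In particular, both terms lie between $0$ and $\cE(0)$.
\end{theorem}

A \emph{growing mode} is a smooth complex solution proportional to $e^{\zeta t}$, with $\operatorname{Re}\zeta>0$, which decays at infinity as in Definition \ref{def-adm}, and which is smooth at the centre or extends smoothly to the future event horizon.

\begin{theorem}[Mode Stability]\label{thm-mode}
On any background, every growing mode of degree $\ell\geq1$ is pure gauge. In particular, all unstable modes of the Bartnik--McKinnon solitons and of the coloured black holes are spherically symmetric.
\end{theorem}

\begin{remark}
Under \eqref{ads}, mode stability in spherical symmetry therefore implies mode stability without symmetry, whatever the size of $\Lambda$. We make no assertion about other solutions with $\Lambda<0$, or about decay in time.
\end{remark}

\subsection{Comment on the proof}

The backgrounds are not known in closed form. Moreover, as the number of nodes grows, they can develop long throats with large redshift. The argument therefore has to rest on inequalities which hold for every solution.

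{\bf Estimates for the background.} These come from maximum principles and invariant regions for \eqref{ode}. The radial magnetic field $\Delta/r^2$ is at most $2$. It follows that the mean density $m/r^3$ decreases, and this in turn bounds the tangential magnetic field.

{\bf Hardy type inequalities.} We write $\cU$ as a one-dimensional quadratic form and complete squares by adding total derivatives. For even parity the result is affine in the radial lapse, and one gauge freedom remains, the radial displacement of the spheres. For $\ell\geq2$ we use it to make their mean curvature constant. For $\ell=1$ we use it to annihilate the coefficient of the lapse. The inequality which makes the form positive in that gauge also shows that the gauge can be reached.

Section \ref{sec-pre} contains the estimates for the background. Theorem \ref{thm-pos} is proved in Section \ref{sec-pos}, and Theorems \ref{thm-bound} and \ref{thm-mode} in Section \ref{sec-dyn}.

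\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

We use variables adapted from \cite{BFM}. Let $\di\tau=\di x/r$, and let a dot denote $\p_\tau$. The variable $\tau$ is finite at a horizon, and at infinity if $\Lambda<0$. At the other ends it is infinite. Set
\begin{gather*}
n=\frac{\dot r}{r}=\sqrt\mu,\qquad \nu=\frac{\dot N}{N},\qquad \kappa=\nu+n,\qquad h=\nu-n,\\
U=\frac{\dot w}{r},\qquad T=\frac{\Delta}{r},\qquad \varrho=-\Lambda r^2\geq0,\qquad W=Nr,\qquad \Omega=\frac Nr .
\end{gather*}
Thus $\dot W=\kappa W$ and $\dot\Omega=h\Omega$. The equations \eqref{ode} give
\begin{equation}\label{sys}
\begin{gathered}
\dot U=-wT-\nu U,\qquad \dot T=-2wU-nT,\qquad \dot n=n\nu-2U^2,\\
\dot\nu=2U^2+T^2+\varrho-\kappa\nu,\qquad \kappa^2-\nu^2=1+2U^2-T^2+\varrho .
\end{gathered}
\end{equation}
In particular $\dot\kappa=1+2U^2+2\varrho-\kappa^2$ and $\p_\tau(\Omega\dot w)=-\Omega w\Delta$.

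For $\Lambda=0$, the maximum principle for the last equation in \eqref{ode} gives $w^2\leq1$. Each of $1\pm w$ solves a linear homogeneous equation with a regular singular point at $r_0$, and neither vanishes identically. Hence, on any background, $\Delta>0$ for $r>r_0$ and at a horizon, while at a centre $w=1-br^2+O(r^4)$ with $b>0$. We define
\begin{gather*}
z=\frac UT=\frac{\dot w}{\Delta},\qquad G=nT+wU,\qquad I=T(1-z^2),\\
Z=2+2\dot n-2n^2=3-3n^2-2U^2-T^2+\varrho=\frac{6m}{r}-2m' .
\end{gather*}
Differentiating with \eqref{sys}, we find
\begin{align}
\p_\tau(rWG)&=rWT\bigl(\Delta(1+z^2-T/r)+\varrho\bigr),\label{eq-G}\\
\p_\tau(rZ)&=4r\bigl(\kappa U^2+2wUT+nT^2\bigr),\label{eq-Z}\\
\dot h&=1-h^2-Z+2(T^2-U^2),\label{eq-h}\\
\dot I&=-nI+2Uz(h-wz),\label{eq-I}\\
\p_\tau(\Omega wz)&=\Omega\bigl((1+w^2)z^2-w^2\bigr).\label{eq-wz}
\end{align}
At a centre $m=2b^2r^3+O(r^5)$, and
\begin{equation}\label{centre}
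\nu=\bigl(4b^2-\tfrac\Lambda3\bigr)r^2+O(r^4),\quad U=-2br+O(r^3),\quad I=O(r^3),\quad Z=O(r^4).
\end{equation}
At a horizon $n=U=0$ and $Z>2$, while $\nu\to\infty$ and $\Omega\nu\to\kappa_+$. The functions $U,T,Z$ are bounded and tend to zero at infinity.

We shall use the following fact twice.
\begin{itemize}
\item[($*$)] A function of $\tau$ which has a non-negative limit at the inner end, and has positive derivative wherever it is non-positive, is positive.
\end{itemize}

\subsection{Estimates for the background}

\begin{lemma}[Bounds for the background]\label{lem-bg}
Every background satisfies, for $r>r_0$,
\begin{align*}
&\text{\rm(i)}\ \ \nu>0,\ \kappa>1, &&\text{\rm(ii)}\ \ T^2\leq2\Delta, &&\text{\rm(iii)}\ \ Z>0,\\
&\text{\rm(iv)}\ \ U^2\leq\tfrac58, &&\text{\rm(v)}\ \ |\dot w|\leq\Delta, &&\text{\rm(vi)}\ \ 0\leq I<\nu .
\end{align*}
\end{lemma}

For $\Lambda=0$, part (i) is familiar from \cite{BFM}. At a centre, (ii) becomes the restriction $b\leq1$ on the shooting parameter, compare \cite{SWYM}.

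\begin{proof}
(i) Integrate from the inner end the identities
\[
\p_\tau(W\nu)=W(2U^2+T^2+\varrho),\qquad \p_\tau\bigl(We^\tau(\kappa-1)\bigr)=2We^\tau(U^2+\varrho).
\]
The second inequality is strict because $U\neq0$ near a centre, and $W(\kappa-1)$ has a positive limit at a horizon.

(ii) The claim is $T/r\leq2$. For $\Lambda<0$ it is assumed, so let $\Lambda=0$. The functions $T/r$ and $U/r$ are continuous up to the inner end, tend to zero at infinity, and satisfy
\[
\p_\tau(T/r)=-2G/r,\qquad \p_\tau(U/r)=-(wT+\kappa U)/r .
\]
We have $|U|\leq T$ at any critical point of $U/r$, by (i), and $|U|/r\leq T/r$ at the inner end. Hence $\max|U|/r\leq\max T/r$. Consider a point, possibly the inner end, at which $T/r$ is maximal. There $|z|\leq1$ and $rWG=0$. If the maximum exceeded $2$, then \eqref{eq-G} would give $G<0$ just beyond this point, and $T/r$ would increase further.

(iii) The last equation in \eqref{sys} and the definition of $Z$ give
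\[
2\kappa n+2n^2+Z=4-2T^2+2\varrho\geq4w^2,
\]
where we used (ii). Since $\kappa>n$, we have $\kappa n>w^2$ wherever $Z\leq0$. At such points the right hand side of \eqref{eq-Z} is positive, and ($*$) applies to $rZ$.

(iv) Since $U$ vanishes at both ends, $U^2$ has an interior maximum, at which $\nu U=-wT$. The inequality $Z>0$ reads $2U^2-1<n\nu-n^2$, and $n\nu-n^2\leq\nu^2/4$. At the maximum, therefore,
\[
4U^2(2U^2-1)\leq\nu^2U^2=w^2T^2\leq2w^2\Delta\leq\tfrac12 .
\]
This is false if $U^2\geq5/8$.

(v) Let $\phi=\Delta+\dot w$ and $j=w+h$. From $\ddot w=-w\Delta-h\dot w$ and \eqref{eq-h},
\begin{equation}\label{coop}
\dot\phi+w\phi=-\dot w\,j,\qquad \p_\tau j-(w-h)j=\phi-Z+2(T^2-U^2).
\end{equation}
Suppose that $\phi<0$ on a maximal interval $(\tau_1,\tau_2)$. On this interval $\dot w<0$ and $U^2>T^2$, so the right hand side of the second equation is negative. Let $\tilde\phi=\phi\exp\int w\,\di\tau$. By the first equation, $\p_\tau\tilde\phi$ has the sign of $j$.

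We have $\tilde\phi\to0$ at $\tau_1$. Indeed, $\tau_1$ is not a horizon, since $\phi>0$ there, and if it is a centre, then $\dot w<0$ forces $w(0)=+1$. So $j<0$ at some point of the interval. By \eqref{coop}, $j$ stays negative afterwards, and $\tilde\phi$ decreases. Hence $\tau_2$ is the outer end.

If $\Lambda=0$, then $w\to-1$ as $\tau\to\infty$. This gives $\phi\to-\infty$, although $\phi$ is bounded. If $\Lambda<0$, then $h\to0$ at infinity, because $2nh=Z-2+4U^2$ and $n\to\infty$. Since $\tau_2$ is finite, \eqref{coop} shows that $j$ has a negative limit, contrary to $w>0$.

Thus $\dot w\geq-\Delta$. For $\Lambda=0$, the same argument applied to $-w$ gives $\dot w\leq\Delta$. For $\Lambda<0$, integration of $\p_\tau(\Omega\dot w)=-\Omega w\Delta$ gives $\dot w<0$.

(vi) By (v), $I\geq0$. Near the inner end $\nu>I$, by \eqref{centre} or because $\nu\to\infty$. At a point where $\nu=I$ we have $h=2I-\kappa$, and \eqref{sys} and \eqref{eq-I} give
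\[
\p_\tau(\nu-I)=\varrho+3T^2z^4+2Tz^2(\kappa+wz),\qquad \kappa^2=1+\varrho+T^2z^4 .
\]
Since $\kappa>1\geq|wz|$, the second identity shows that the first expression is positive. So $\nu-I$ has no first zero.
\end{proof}

\begin{remark}\label{rk-ads}
Let $\Lambda<0$ and $0<w<1$. If $T/r\leq1$ at the inner end, then \eqref{eq-G} shows that $G$ stays positive and $T/r$ decreases. Thus the last inequality in \eqref{ads} also holds whenever $b\leq1/2$ for a soliton, or $1-w(r_0)^2\leq r_0^2$ for a black hole.
\end{remark}

\section{Positivity of the potential energy}\label{sec-pos}

\subsection{The second variation}

In this section $\nabla$ is the connection of the unit sphere, $\langle\cdot\rangle$ is the mean over it, and $J=\omega\times{}$. We write $F_{12}=F(V,JV)$ for a unit vector $V$ tangent to the sphere. For tangent fields $V,V'$, the background satisfies
\begin{equation}\label{conn}
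\begin{gathered}
D_V\omega=wV,\qquad D_VV'=\nabla_VV'-w(V\cdot V')\omega,\\
F(\p_\tau,V)=\dot w\,JV,\qquad F_{12}=-\Delta\,\omega .
\end{gathered}
\end{equation}

A metric near $\bg$ can be written as
\[
r^2\bigl(u^2\di\tau^2+\cA\,\gamma_{AB}(\di\theta^A+\sh^A\di\tau)(\di\theta^B+\sh^B\di\tau)\bigr),
\]
where $r=r(\tau)$ is unperturbed and $\gamma$ has the round area form. The spheres $S$ of constant $\tau$ have unit normal $e=(ru)^{-1}(\p_\tau-\sh)$ and mean curvature
\[
H=\frac{\Xi}{ru\cA},\qquad \Xi=2n\cA+\dot\cA-\dv(\cA\sh).
\]
Let $K_S$ be their Gauss curvature and $\mathring k$ their trace-free second fundamental form. We use the standard identity
\begin{equation}\label{gauss}
R=2K_S-2e(H)-\tfrac32H^2-|\mathring k|^2-2u^{-1}\triangle_Su .
\end{equation}
After integration over the spheres, the integrand of \eqref{H} becomes $\mathfrak H+\frac12\p_\tau\langle Nr^2\cA H\rangle$, where
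\begin{equation}\label{density}
\begin{split}
\mathfrak H={}&\frac W2\Bigl\langle r^2u\cA\bigl(\Lambda-K_S+\tfrac12|\mathring k|^2\bigr)-\frac{\nu\,\Xi}{u}-\frac{\Xi^2}{4u\cA}\Bigr\rangle\\
&+\frac\Omega2\Bigl\langle\frac1u|F(\p_\tau-\sh,\cdot)|_\gamma^2+\frac u\cA|F_{12}|^2\Bigr\rangle .
\end{split}
\end{equation}
The second order part of $Nr^2\cA H$ is $O(Wn|\delta\bg|^2+Wr|\delta\bg||\bar\nabla\delta\bg|)$. For admissible $q$ it tends to zero at both ends, so it can be dropped.

The density $\mathfrak H$ is exactly invariant under Yang--Mills gauge transformations and under $\tau$-dependent diffeomorphisms of the sphere. We call these \emph{tangential} transformations. By the background equations, the first variation of $\mathfrak H$ is
\begin{equation}\label{first}
\p_\tau\bigl\langle-\tfrac12\dot W\delta\cA+\Omega\,F(\p_\tau,\cdot)\cdot\delta A|_{S}\bigr\rangle .
\end{equation}
We may therefore apply a tangential transformation whose generators are algebraic in the amplitudes of $q$, and then expand along the curve which is linear in $u,\cA,\sh,A$. Indeed, by \eqref{first}, this changes the coefficient of $\varepsilon^2$ by boundary terms of size
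\[
\dot W|\delta\bg|^2+\Omega|\dot w|\bigl(|\delta\bg|+r|\delta A|\bigr)^2 .
\]
They vanish at both ends, except for the first one at a horizon. That one is cancelled by the area term in \eqref{H}, since $\dot W=\kappa_+r_0^2$ there.

Different real spherical harmonics, and the two parities under $\omega\mapsto-\omega$, decouple in $\cU$ and in \eqref{ham}. We fix a real harmonic $Y$ of degree $\ell\geq1$ with $\langle Y^2\rangle=1$, and set
\[
\lambda=\ell(\ell+1),\qquad k=\lambda-2,\qquad L=\lambda-2w^2,\qquad L_*=\lambda-2\Delta .
\]
Recall that $\langle|\nabla Y|^2\rangle=\lambda$, and that the trace-free part of $\nabla^2Y$ has mean square $\lambda k/2$.

For $\ell\geq2$, a diffeomorphism of the spheres removes $\delta\gamma$. By \eqref{conn}, a gauge transformation proportional to $J\nabla Y$ or $\nabla Y$ removes the trace-free symmetric part of $V\mapsto\delta A(V)$. For $\ell=1$ these parts are absent. A perturbation of even parity then has the form
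\begin{equation}\label{even}
\begin{gathered}
\delta u=\frac vrY,\qquad \delta\cA=\frac{2\psi}{r}Y,\qquad \delta\sh=\frac\beta r\nabla Y,\\
\delta A(V)=(p+wc)Y\,JV+c\,(J\nabla Y\cdot V)\,\omega,\qquad \delta A(\p_\tau)=\alpha\,J\nabla Y,
\end{gathered}
\end{equation}
with amplitudes depending on $\tau$. For $\ell=1$ the same two transformations are still available, and we use them to arrange
\begin{equation}\label{dipole-gauge}
\psi=0,\qquad p+wc=0 .
\end{equation}
For odd parity we also remove the $\omega$-component of $\delta A(V)$, by a gauge transformation proportional to $Y\omega$. Then $\delta u=\delta\cA=0$ and
\begin{equation}\label{odd}
\delta\sh=-\frac\beta rJ\nabla Y,\qquad \delta A(V)=pYV,\qquad \delta A(\p_\tau)=\alpha\nabla Y-\vartheta Y\omega .
\end{equation}

For even parity we define
\begin{equation}\label{defs}
\begin{aligned}
y&=2(\dot\psi-n\psi)+\lambda\beta-2nv, &\qquad f&=wp-\tfrac12Lc+T\psi,\\
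P_0&=\p_\tau(p+wc)+\tfrac12\lambda\alpha, & B&=\dot c+w\alpha+T\beta .
\end{aligned}
\end{equation}
Here $\delta H=r^{-2}yY$. Since $|\psi|\lesssim r|\delta\bg|$ and $|p|+|c|+|f|\lesssim\Delta|\delta\bg|+r|\delta A|$ in terms of the original $q$, admissibility gives
\begin{equation}\label{bdy}
\Omega\bigl(p^2+c^2+f^2+\psi^2+\kappa y^2\bigr)\to0\quad\text{at both ends.}
\end{equation}
For odd parity, $\Omega p^2\to0$ in the same way.

\begin{lemma}[The quadratic form]\label{lem-form}
We have $\cU(q)=\int\Omega\,\cQ\,\di\tau$ as an improper integral. For even parity,
\begin{equation}\label{Qeven}
\begin{split}
\cQ={}&(P_0-Uv)^2+\frac{\lambda k}{4}\alpha^2+\frac{\lambda k}{8}\beta^2+\frac\lambda2B^2-\lambda\dot w\alpha c-\lambda Up\beta+\frac\lambda2p^2\\
&-\Delta(p+wc)^2+2f^2-\frac{y^2}{8}+v\Bigl(\frac{\nu y}{2}-2Tf-\frac k2\psi+2U^2\psi\Bigr),
\end{split}
\end{equation}
and the constraint \eqref{ham} reads
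\begin{equation}\label{constraint}
\dot y+ny=(Z+k)v+k\psi+4Tf-4U(P_0-Uv-U\psi).
\end{equation}
For odd parity $\cQ=P^2+\cS$, where $P=\dot p+w\vartheta+\frac12\lambda\alpha$, $B=\vartheta+w\alpha+T\beta$ and
\begin{equation}\label{S}
\cS=\frac{\lambda k}{4}\alpha^2+\frac{\lambda k}{8}\beta^2+\frac\lambda2B^2-2\dot wp(B-w\alpha)-L_*Up\beta+\frac{L_*}2p^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider even parity. We have $r^2\cA K_S=1-\frac12\triangle_{S^2}\log\cA$ and $r\,\delta\Xi=(y+4n\psi+2nv)Y$. The second order parts of the means of $r^2u\cA K_S$, $r^2|\mathring k|^2$, $\Xi/u$ and $\Xi^2/(u\cA)$ are therefore $r^{-2}$ times
\[
\lambda v\psi,\qquad \tfrac12\lambda k\beta^2,\qquad -v(y+4n\psi),\qquad y^2-8n^2v\psi .
\]
Using $2n\nu+n^2-\varrho=1+2U^2-T^2$, we find that the first line of \eqref{density} contributes
\begin{equation}\label{part1}
\tfrac18\lambda k\beta^2-\tfrac18y^2+\tfrac12\nu vy-\bigl(\tfrac12k-2U^2+T^2\bigr)v\psi
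\end{equation}
to $\cQ$. By \eqref{conn},
\begin{align*}
\delta F_{12}&=(2wp-Lc)Y\omega-p\nabla Y,\\
\delta\bigl(F(\p_\tau-\sh,V)\bigr)&=J\bigl(\p_\tau(p+wc)YV-\alpha\nabla_V\nabla Y\bigr)+B(J\nabla Y\cdot V)\omega .
\end{align*}
The second order part of $F_{12}$ has $\omega$-component $(p+wc)^2Y^2$. The second order part of $F(\p_\tau-\sh,V)$ is $\delta A(\p_\tau)\times\delta A(V)-\delta F(\delta\sh,V)$, whose component orthogonal to $\omega$ is $(\alpha c+p\beta/r)(J\nabla Y\cdot V)\nabla Y$. So the two terms in the second line of \eqref{density} contribute
\begin{gather*}
(P_0-Uv)^2+\tfrac14\lambda k\alpha^2+\tfrac12\lambda B^2-\lambda\dot w\alpha c-\lambda Up\beta,\\
2f^2+\tfrac12\lambda p^2-\Delta(p+wc)^2-Tv(2f-T\psi).
\end{gather*}
Adding these to \eqref{part1} gives \eqref{Qeven}. Linearization of \eqref{gauss} and of $|F|^2$ gives
\begin{align*}
\tfrac12r^3\delta R&=\bigl(k\psi-\dot y-ny+(Z+k)v\bigr)Y,\\
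\tfrac12r^3\delta|F|^2&=\bigl(4U(P_0-Uv-U\psi)-4Tf\bigr)Y,
\end{align*}
which proves \eqref{constraint}.

For odd parity the first line of \eqref{density} contributes only $\lambda k\beta^2/8$. We have $\delta F_{12}=pJ\nabla Y$ and
\[
\delta\bigl(F(\p_\tau-\sh,V)\bigr)=(\dot p+w\vartheta)YV-\alpha\nabla_V\nabla Y+B(\nabla Y\cdot V)\omega .
\]
The second order parts of the curvature contribute $-\Delta p^2-2\dot w\vartheta p-\lambda Up\beta$. It remains to substitute $\vartheta=B-w\alpha-T\beta$ and use $\dot wT=U\Delta$.
\end{proof}

\begin{lemma}[Lower bound for $\cS$]\label{lem-S}
For $\ell\geq2$, the form $\cS$ is positive definite in $(\alpha,\beta,B,p)$, and $\cS\geq\frac34p^2$.
\end{lemma}

\begin{proof}
Minimizing over $\alpha,\beta,B$ and using $L_*=k+2w^2$, we get
\[
\cS\geq L_*\Bigl(\frac12-\frac{2(\dot w^2+L_*U^2)}{\lambda k}\Bigr)p^2 .
\]
By Lemma \ref{lem-bg}, $\dot w^2+L_*U^2\leq\Delta+\frac58(\lambda-2\Delta)\leq\frac58\lambda$. Since $L_*\geq k\geq4$, the coefficient of $p^2$ is at least $4(\frac12-\frac5{16})=\frac34$.
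\end{proof}

\subsection{The odd-parity case}

\begin{proof}[Proof of Theorem \ref{thm-pos} for odd parity]
For $\ell\geq2$, Lemma \ref{lem-S} shows that $\cQ\geq0$, and that $\cQ\equiv0$ only if all amplitudes in \eqref{odd} vanish. For $\ell=1$ we use the weight $wz$, which appears in the factorization of \cite{SaW}. We have $\dot p=P-wB-\Delta\alpha+wT\beta$, and \eqref{eq-wz} gives
\[
\cQ+\Omega^{-1}\p_\tau(\Omega wzp^2)=(P+wzp)^2+(B-zp)^2 .
\]
Since $|z|\leq1$, the boundary terms vanish, and $\cU\geq0$. Both squares are unchanged by $\tau$-dependent rotations, with which we can arrange $\beta=0$. They are also unchanged by the gauge transformation $\chi(\tau)(\nabla Y+wY\omega)$, which adds $-\Delta\chi$ to $p$, so we can arrange $p=0$. If $\cU=0$, we then have $\alpha+w\vartheta=\vartheta+w\alpha=0$, and hence $\alpha=\vartheta=0$.
\end{proof}

\subsection{The even-parity case with \texorpdfstring{$\ell\geq2$}{l at least 2}}

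\begin{proof}[Proof of Theorem \ref{thm-pos} for even parity and $\ell\geq2$]
There are three steps.

{\bf Step I: Completing the square.} Let
\[
P=P_0-Uv-\dot wc,\qquad s=Tf+\tfrac14k\psi,\qquad \eta=U(\dot wc-U\psi).
\]
Since $\dot p+w\dot c=P-\frac12\lambda\alpha+Uv$, we have
\begin{align*}
\Omega^{-1}\p_\tau\bigl(\Omega\dot w(wc^2+2pc)\bigr)={}&-w\Delta(wc^2+2pc)+\dot w^2c^2\\
&+2\dot wc\bigl(P-\tfrac12\lambda\alpha+Uv\bigr)+2\dot wp(B-w\alpha-T\beta).
\end{align*}
We subtract this from \eqref{Qeven}. By \eqref{bdy}, $\cU=\int\Omega\cQ^\sharp\di\tau$, where
\begin{equation}\label{Qsharp}
\cQ^\sharp=P^2+\cS+2f^2-\tfrac18y^2+2v\Theta,\qquad \Theta=\tfrac14\nu y-s-\eta,
\end{equation}
and $\cS$ is given by \eqref{S}. The constraint becomes
\begin{equation}\label{constraint2}
\dot y+ny=(Z+k)v+4(s-\eta-UP).
\end{equation}

{\bf Step II: The radial gauge.} Let $q_\xi=(\cL_X\bg,i_XF)$ with $X=\xi(\tau)Y\p_x$. This has the form \eqref{even}, with
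\[
v=\dot\xi,\qquad \psi=n\xi,\qquad \beta=\xi,\qquad p=U\xi,\qquad c=\alpha=0 .
\]
Hence it has $y=(Z+k)\xi$, $f=G\xi$, $P=\dot U\xi$ and $B=T\xi$. Among the variables in \eqref{Qsharp}, only $v$ contains $\dot\xi$. For any $q'$ of the form \eqref{even}, the polarization of $\cQ^\sharp$ therefore satisfies
\[
\Omega\,\cQ^\sharp(q',q_\xi)=\p_\tau\bigl(\Omega\xi\,\Theta(q')\bigr)+\xi\,\mathcal R(q'),
\]
with $\mathcal R(q')$ independent of $\xi$.

We claim that $\mathcal R(q')=0$ if $q'$ satisfies \eqref{ham}. Take $\xi$ with compact support. Moving $(\bg,A)$ in \eqref{H} by the flow of $X$ is equivalent to moving $N$ by the inverse flow. Since the background is a critical point, it follows that $\cU(q',q_\xi)$ is a constant multiple of $\int X(N)\,\delta(R-|F|^2)\di\mu_{\bg}$, the variation being along $q'$. This vanishes, which proves the claim. Taking $q'=2q+q_\xi$, we obtain the pointwise identity
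\begin{equation}\label{gauge-id}
\Omega\,\cQ^\sharp(q+q_\xi)=\Omega\,\cQ^\sharp(q)+\p_\tau\Bigl(\Omega\xi\bigl(2\Theta(q)+\Theta(q_\xi)\bigr)\Bigr)
\end{equation}
for every smooth $\xi$.

We choose $\xi=-y/(Z+k)$. The expression differentiated in \eqref{gauge-id} is then $O\bigl(\Omega(\kappa y^2+f^2+\psi^2+c^2)\bigr)$, which vanishes at both ends by \eqref{bdy}. So we may compute $\int\Omega\cQ^\sharp\di\tau$ for $q+q_\xi$, which has $y=0$. Eliminating $v$ by \eqref{constraint2}, we find for this perturbation
\begin{equation}\label{cmc}
\cQ^\sharp=P^2+\cS+2f^2+\frac{8}{Z+k}(s+\eta)(s-\eta-UP).
\end{equation}

{\bf Step III: The pointwise inequality.} From $Lc=2(wp-f+T\psi)$ and $k\psi=4(s-Tf)$ we get
\[
\eta=-as+\eta_0,\qquad \eta_0=(aT-a_1)f+a_1wp,\qquad a=\frac{4U^2}{L},\quad a_1=\frac{2U\dot w}{L}.
\]
Both $aT$ and $a_1$ are non-negative, and $L\geq4+2\Delta$. Lemma \ref{lem-bg} gives
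\[
a\leq\frac58,\qquad (aT)^2\leq\frac{25}{4}\frac{2\Delta}{(4+2\Delta)^2}\leq\frac{25}{72},\qquad a_1^2\leq\frac52\frac{\Delta^2}{(4+2\Delta)^2}\leq\frac5{72}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eta0}
\eta_0^2\leq\Bigl(\frac12\cdot\frac{25}{72}+\frac43\cdot\frac5{72}\Bigr)\Bigl(2f^2+\frac34p^2\Bigr)=\frac{115}{432}\Bigl(2f^2+\frac34p^2\Bigr).
\end{equation}
Let $M=s+\eta=(1-a)s+\eta_0$, so that $(1-a)(s-\eta)=(1+a)M-2\eta_0$. With $d=2(1+a)-U^2(1-a)$, we have
\[
P^2+2M(s-\eta-UP)=(P-UM)^2+\frac{d}{1-a}\Bigl(M-\frac{2\eta_0}{d}\Bigr)^2-\frac{4\eta_0^2}{(1-a)d}.
\]
Now $(1-a)d\geq\frac18(1-a)(11+21a)\geq\frac98$ on $0\leq a\leq\frac58$, as one checks at the endpoints by concavity. The last term is thus at least $-\frac{32}9\eta_0^2$. Since $\frac{32}{9}\cdot\frac{115}{432}<1$, \eqref{eta0} shows that
\[
P^2+\tfrac34p^2+2f^2+\theta\,(s+\eta)(s-\eta-UP)
\]
is positive definite in $(P,p,f,s)$ when $\theta=2$. It is affine in $\theta$ and non-negative at $\theta=0$, so it is positive definite for $0<\theta\leq2$. This range contains $8/(Z+k)$, because $Z>0$ and $k\geq4$.

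By \eqref{cmc} and Lemma \ref{lem-S}, $\cU\geq0$. If $\cU=0$, then $P,p,f,s,\alpha,\beta$ vanish. So do $\psi$, $c$ and $v$, and hence $q+q_\xi=0$.
\end{proof}

\subsection{The even-parity dipole}

\begin{proof}[Proof of Theorem \ref{thm-pos} for even parity and $\ell=1$]
We follow the same three steps, with a different radial gauge.

{\bf Step I: Completing the square.} In the gauge \eqref{dipole-gauge} we have $c=-f$, $p=wf$, $P_0=\alpha$ and $B=-\dot f+w\alpha+T\beta$. Thus
\[
\cQ=(\alpha-Uv)^2+B^2+2\dot w\alpha f-2wU\beta f+(2+w^2)f^2-\tfrac18y^2+v\bigl(\tfrac12\nu y-2Tf\bigr).
\]
We add $\Omega^{-1}\p_\tau(\Omega wzf^2)$, and use \eqref{eq-wz} and $\dot w+w^2z=z$. By \eqref{bdy}, $\cU=\int\Omega\cQ^\sharp\di\tau$, where now
\begin{equation}\label{Qdip}
\cQ^\sharp=P_1^2+B_1^2+2f^2-\tfrac18y^2+2v\Theta,
\end{equation}
with
\[
P_1=\alpha-Uv+zf,\qquad B_1=B-wzf,\qquad \Theta=\tfrac14\nu y-If .
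\]

{\bf Step II: The radial gauge.} After a displacement by $\xi Y\p_x$, we restore \eqref{dipole-gauge} with the vector field $r^{-1}n\xi\nabla Y$ and the gauge parameter $U\xi J\nabla Y$. The resulting pure gauge perturbation $q_\xi$ has
\[
v=\dot\xi,\qquad f=G\xi,\qquad \alpha=\p_\tau(U\xi)-nU\xi,\qquad \beta=(1-n^2)\xi+\p_\tau(n\xi).
\]
By \eqref{sys}, it has $y=Z\xi$, $P_1=-(wI+\nu U)\xi$ and $B_1=I\xi$. Moreover
\[
\Theta(q_\xi)=\cD\xi,\qquad \cD=\tfrac14\nu Z-GI .
\]
Among the variables in \eqref{Qdip}, again only $v$ contains $\dot\xi$. So \eqref{gauge-id} holds, with the same proof. For $q=0$ and $\xi=1$ it reads
\begin{equation}\label{eq-D}
\p_\tau(\Omega\cD)=\Omega\Bigl((wI+\nu U)^2+I^2+2G^2-\tfrac18Z^2\Bigr).
\end{equation}
This can also be checked directly from \eqref{sys}.

We claim that $\cD>0$. Wherever $\cD\leq0$, we have $0<\nu Z\leq4GI$. Since $0\leq I<\nu$, this gives $0<Z<4G$, and the right hand side of \eqref{eq-D} is positive. The function $\Omega\cD$ tends to zero at a centre and has a positive limit at a horizon. The claim follows from ($*$).

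Near a centre we need a lower bound. By \eqref{centre}, $Z^2=O(r^8)$, while
\[
(wI+\nu U)^2+I^2\geq\tfrac12\nu^2U^2\gtrsim r^6 .
\]
Integrating \eqref{eq-D}, we obtain $\cD\gtrsim r^6$ there.

{\bf Step III: The pointwise inequality.} Let $\xi=-\Theta(q)/\cD$ and $\tilde q=q+q_\xi$. Then $\Theta(\tilde q)=0$, that is, $\tilde y=4I\tilde f/\nu$. By \eqref{gauge-id} and \eqref{Qdip},
\begin{equation}\label{dip-final}
\Omega\,\cQ^\sharp(q)=\Omega\Bigl(\tilde P_1^2+\tilde B_1^2+2\Bigl(1-\frac{I^2}{\nu^2}\Bigr)\tilde f^2\Bigr)+\p_\tau\Bigl(\frac{\Omega\,\Theta(q)^2}{\cD}\Bigr).
\end{equation}
The coefficient of $\tilde f^2$ is positive, by Lemma \ref{lem-bg} (vi). The boundary term at the outer end is non-negative.

The boundary term at the inner end vanishes. At a horizon $\cD\gtrsim\nu$, so it is $O(\Omega\nu y^2+\Omega f^2)$, and \eqref{bdy} applies. At a centre, a smooth symmetric $2$-tensor of degree $1$ vanishes, so $y=O(r^2)$. Since $f=O(r)$, \eqref{centre} gives $\Theta(q)=O(r^4)$, and the boundary term is $O(r)$.

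Hence $\cU\geq0$. If $\cU=0$, then $\tilde f=\tilde y=0$ and $\tilde\alpha=U\tilde v$. The constraint \eqref{constraint} gives $Z\tilde v=0$. So $\tilde v=\tilde\alpha=\tilde\beta=0$, and $\tilde q=0$.
\end{proof}

\section{Uniform bound and mode stability}\label{sec-dyn}

\subsection{The kinetic energy}

Let $\cN q=(\delta\bg/2N,\ \delta A/N)$, and for a spatial vector field $X$ let $q_{X,\chi}=(\cL_X\bg,\ i_XF+D\chi)$. A change of slicing by $\varphi\,\p_t$ leaves $q$ fixed and adds
\[
\Gamma(\varphi)=\cN q_{X,0},\qquad X=N^2\bar\nabla\varphi,
\]
to $\varpi$. In particular, $\Gamma(\varphi)$ satisfies \eqref{mom}. For any $\varpi$ satisfying \eqref{mom}, the integrand of the polarized form $16\pi\cK(\varpi,\cN q_{X,\chi})$ is the divergence of
\begin{equation}\label{flux}
(\delta K_{ij}-\tr\delta K\,\bg_{ij})X^j+2\,\delta E_i\cdot\chi .
\end{equation}

Let $\cG$ be the closure, in the norm $\|\cdot\|$, of the set of $\Gamma(\varphi)$ with $\varphi$ smooth, of degree $\ell$, and compactly supported in $r>r_0$. The use of maximal slices to make the kinetic energy positive is due to \cite{SHB2,PW}. We give a proof which suits our boundary conditions.

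\begin{lemma}[Maximal gauge]\label{lem-kin}
Let $\varpi$ have degree $\ell\geq1$, satisfy \eqref{mom}, and have finite norm. There is a unique $\hat\varpi\in\varpi+\cG$ whose first component is trace-free, and $\cK(\varpi)=\|\hat\varpi\|^2$.
\end{lemma}

\begin{proof}
The form $\cK$ is bounded. By \eqref{flux}, $\cG$ is $\cK$-orthogonal both to $\varpi$ and to itself. The second fact says that the trace maps $\cG$ isometrically into $L^2(N\di\mu_{\bg}/16\pi)$. It remains to show that its range is dense in the functions of degree $\ell$.

The trace of $\Gamma(\varphi)$ is $N^{-1}\dv(N^2\bar\nabla\varphi)$. If $\phi(x)Y$ is square integrable and orthogonal to the range, then
\[
\p_x(N^2r^2\p_x\phi)=\lambda N^2\phi .
\]
At a centre, square integrability excludes the behaviour $r^{-\ell-1}$, so $\phi=O(r^\ell)$. At a horizon, $N\phi$ solves an equation which is regular at $x=0$, since $\triangle_{\bg}N/N$ is smooth. Square integrability forces $N\phi$ to vanish there, so $\phi$ is smooth. In both cases $N^2r^2\phi\,\p_x\phi$ vanishes at the inner end, and it is non-decreasing. Hence $\phi^2$ is non-decreasing, and square integrability at infinity gives $\phi=0$.
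\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Let $X$ be the linearized shift, $\chi=\delta A(\p_t)$ and $\varphi=\delta N/N$. Define the differential operator $\cC$ by requiring $\cU(q,q')=\cK(\cC q,\cN q')$ for compactly supported $q'$. The linearized evolution equations are
\begin{equation}\label{evol}
\cN\p_tq=\varpi+\cN q_{X,\chi},\qquad \p_t\varpi=-\cC q+\Gamma(\varphi).
\end{equation}
Both $\varpi$ and $\cC q=\Gamma(\varphi)-\p_t\varpi$ satisfy \eqref{mom}. Up to boundary terms, \eqref{evol} gives
\[
\frac12\frac{\di\cE}{\di t}=\cK\bigl(\varpi,\Gamma(\varphi)\bigr)+\cK\bigl(\cC q,\cN q_{X,\chi}\bigr),
\]
and by \eqref{flux} the right hand side is itself a boundary term. On a sphere of radius $r$, all these boundary terms together are bounded by a constant times
\begin{align*}
&r^2\bigl(N|q||\bar\nabla\p_tq|+N|\bar\nabla q||\p_tq|+(|\p_xN|+N/r)|q||\p_tq|\bigr)\\
&\qquad+r^2\bigl(N^2|\delta K||\bar\nabla\varphi|+|\Gamma(\varphi)-\p_t\varpi|(|X|+|\chi|)\bigr).
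\end{align*}
At a centre this tends to zero. At a horizon we have $\varpi,\p_t\varpi,\Gamma(\varphi)=O(N^{\epsilon-1})$ and $X,\chi=O(N^{1+\epsilon})$, so it is $O(N^{2\epsilon})$. At infinity it is $O(r^{-1})$, by (a) or (b). Thus $\cE$ is constant. Admissibility also gives $\|\varpi\|<\infty$, and the result follows from Lemma \ref{lem-kin} and Theorem \ref{thm-pos}.
\end{proof}

\subsection{Growing modes}

\begin{lemma}[Gauge at the horizon]\label{lem-hor}
A growing mode of degree $\ell\geq1$ on a black hole becomes admissible after adding a pure gauge growing mode supported near the horizon.
\end{lemma}

\begin{proof}
We may fix $Y$ and the parity. Let $t_+=t+\int N^{-1}\di x$. We use the ingoing coordinates $(t_+,r,\theta^A)$, and write $\varsigma=\zeta/\kappa_+$. Near the horizon, $r$ is a smooth even function of $x$, $n$ and $N$ are odd, and $e^{\zeta t_+}$ is $e^{\zeta t}x^\varsigma$ times a smooth even function. The static frame contains $N^{-1}\p_+$ and $\p_x=N^{-1}\p_++n\p_r$. If
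\begin{equation}\label{hor}
\delta g_{++}=\delta g_{+A}=0,\qquad \delta A_+=0\qquad\text{at }r=r_0,
\end{equation}
then all frame components are $e^{\zeta t}x^\varsigma$ times smooth functions. So it suffices to arrange \eqref{hor} and $\delta H\to0$.

At $r=r_0$, a gauge mode generated by $X$ and $\chi$ changes the three quantities in \eqref{hor} by
\[
2(\zeta-\kappa_+)X_+,\qquad \zeta X_A+\p_AX_+,\qquad \zeta\chi .
\]
The last two conditions can therefore always be met, by tangential transformations, which do not affect $\delta g_{++}$ or $\delta H$. This settles odd parity, for which $\delta g_{++}=\delta H=0$.

For even parity, at fixed $t$, the functions $x^{2-\varsigma}v$ and $x^{1-\varsigma}y$ are smooth and even. The value of the first at $x=0$ is a non-zero multiple of the amplitude of $\delta g_{++}$ at $r_0$. Since $U=O(x)$, \eqref{constraint} gives
\begin{equation}\label{hor-con}
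\dot y=(Z+k)v+O(x^{\operatorname{Re}\varsigma}).
\end{equation}
If $\varsigma\neq1$, we choose $X_+$ so that $\delta g_{++}=0$ at $r_0$. Then $v=O(x^{\operatorname{Re}\varsigma})$, and \eqref{hor-con} shows that the coefficient of $x^{\varsigma-1}$ in $y$ vanishes. Hence $y\to0$.

If $\varsigma=1$, then $\dot y=O(x)$, and \eqref{hor-con} shows that $\delta g_{++}=0$ at $r_0$ already. The gauge mode with $X_+=Ce^{\kappa_+t_+}Y$ preserves this. It changes $y$ by $(Z+k)\xi$, where $\xi Y=X_+/N$, and $\xi$ tends to a non-zero multiple of $C$ at the horizon. We choose $C$ so that $y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mode}]
By Lemma \ref{lem-hor}, we may assume that the real and imaginary parts of the mode are admissible. The sum of their energies is proportional to $e^{2t\operatorname{Re}\zeta}$. By Theorem \ref{thm-bound} it is constant, so it is zero, and both potential energies vanish. By Theorem \ref{thm-pos}, $q$ is pure gauge. After subtracting a pure gauge solution proportional to $e^{\zeta t}$, we have $q=0$ in $r>r_0$.

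The second equation in \eqref{evol} now gives $\varpi=\Gamma(\varphi/\zeta)$. We subtract the pure gauge solution generated by $\zeta^{-1}\varphi\,\p_t$, and obtain $q=0$, $\varpi=0$ and $\delta N=0$. Only the shift $X$ and $\chi=\delta A(\p_t)$ remain, and the first equation in \eqref{evol} gives $q_{X,\chi}=0$. This solution is the pure gauge solution generated by $(X/\zeta,\chi/\zeta)$.
\end{proof}

\end{document}
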